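\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
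\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tp}{{\mathsf t}}

\title[Symbolic Rees algebras of invariant ideals]{Symbolic Rees Algebras and Resurgence of Invariant Ideals\\ in Determinantal Rings of Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a generic, symmetric, Pfaffian, or Hankel determinantal ring. In characteristic zero, Bisui, Maithani, Mohana Sundaram, Seceleanu, and Stern described the symbolic powers of products of rank primes of $A$. We treat all invariant ideals in the three classical cases, and all sums of products in the Hankel case. The characteristic is arbitrary, except that it is not two for symmetric matrices. We prove that the symbolic Rees algebra is finitely generated, and that its normalization is strongly $F$-regular in positive characteristic and has rational singularities in characteristic zero. We give formulas for the Waldschmidt constant and the asymptotic resurgence. In particular, symbolic Rees algebras of products of Hankel rank primes are normal and Cohen--Macaulay. We also show that every Hankel determinantal ring of positive characteristic is strongly $F$-regular, which answers a question of Conca, Mostafazadehfard, Singh, and Varbaro. Finite generation fails for general $\GL_2$-stable ideals of Hankel rings, and in characteristic zero we determine exactly in which rings it fails.
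\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A variety of matrices of bounded rank is stratified by rank, and the ideals that respect this stratification form a large class whose symbolic powers one can hope to understand. For such an ideal one wants to know whether the symbolic Rees algebra is Noetherian, how singular that algebra is, and which symbolic powers lie in which ordinary powers.

Over polynomial rings of characteristic zero, the invariant ideals were classified by De Concini--Eisenbud--Procesi \cite{DEP}, Abeasis \cite{Ab}, and Abeasis--Del Fra \cite{AD}. The Hankel theory is due to Conca \cite{Co}; see also Nam \cite{Nam}. For the polynomial ring of a generic matrix in characteristic zero, Bisui--Seceleanu \cite{BS} proved that every invariant ideal has a Noetherian symbolic Rees algebra and found its Waldschmidt constant. They also found the asymptotic resurgence when all Rees valuations are orders along rank primes. The passage to determinantal rings was made by Bisui--Maithani--Mohana Sundaram--Seceleanu--Stern \cite{BMMSS}. Their main theorem concerns one product of rank primes in characteristic zero. It gives the symbolic powers, the containments, the resurgence, and finite generation. It gives normality and rational singularities of the symbolic Rees algebra in all cases but the Hankel one, where the group action is not multiplicity-free.

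In positive characteristic, De Stefani--Monta\~no--N\'u\~nez-Betancourt \cite{DMN} studied the symbolic Rees algebra of a single rank ideal in a polynomial ring. They showed that it is strongly $F$-regular for generic and alternating matrices, and $F$-split for symmetric and Hankel matrices. Conca--Mostafazadehfard--Singh--Varbaro proved that Hankel determinantal rings are $F$-pure and asked whether they are $F$-regular \cite[Question~4.8]{CMSV}. Singh--Zade \cite{SZ} recently answered this for hypersurfaces.

We extend the theorem of \cite{BMMSS} from products to invariant ideals and to positive characteristic, and we settle the missing Hankel case. Let $\kk$ be an algebraically closed field, and let $A$ be the coordinate ring of one of the following varieties:
\begin{enumerate}
\item generic matrices of rank at most $q$;
\item symmetric matrices of rank at most $q$;
\item alternating matrices of rank at most $2q$;
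\item Hankel matrices of rank at most $q$.
\end{enumerate}
We call the first three settings \emph{classical}. The rank may be the largest possible, so polynomial rings are included. Write $\fm=\fp_1\supset\cdots\supset\fp_q$ for the rank primes, and $D_\sigma=\fp_{\sigma_1}\cdots\fp_{\sigma_s}$. A nonzero proper ideal of $A$ is called \emph{invariant} if
\begin{itemize}
\item in a classical setting, it is stable under the natural group of base changes, and $\operatorname{char}\kk\ne2$ in the symmetric case;
\item in the Hankel setting, it is a sum of ideals $D_\sigma$.
\end{itemize}

For $w\in\RR_{\ge0}^q$ we construct a valuation $v_w$ of $A$ whose value on a $t$-minor, or on a $2t$-Pfaffian, is
\[
g_w(t)=\sum_{j=1}^q w_j(t-j+1)_+ ,\qquad\text{where }(x)_+=\max\{x,0\}.
\]
The functions $g_w$ are exactly the nonnegative convex functions on $\{0,\dots,q\}$ that vanish at $0$. Given an index $\beta$, define $\widehat w$ by letting $g_{\widehat w}$ be the largest convex function below $g_w$ that vanishes on $\{0,\dots,\beta-1\}$.

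\begin{theorem}\label{thm:main}
Let $I$ be an invariant ideal. Its associated primes are rank primes; let $\fp_\beta$ be the largest. Put $h=q-\beta+1$, and let $v$ be the largest integer with $I\subseteq\fp_\beta^{(v)}$.
\begin{enumerate}
\item There is a finite set $W\subset\NN^q$, given by the facets of a polyhedron attached to $I$, such that for every $m\ge1$ one has the primary decomposition
\[
\overline{I^m}=\bigcap_{w\in W}\{f\in A: v_w(f)\ge m\,v_w(I)\}.
\]
\item The symbolic Rees algebra $\cR_s(I)$ is finitely generated. Its normalization is strongly $F$-regular if $\operatorname{char}\kk>0$ and has rational singularities if $\operatorname{char}\kk=0$. In particular the normalization is Cohen--Macaulay.
\item The resurgence $\rho(I)$ is rational, and
\[
\widehat\alpha(I)=\frac{qv}{h},\qquad
\widehat\rho(I)=\max_{w\in W}\frac{v_w(I)}{v_{\widehat w}(I)}.
\]
\item If $I$ is generated in one degree, then $\widehat\rho(I)=\alpha(I)/\widehat\alpha(I)$, and for $m,r\ge1$ and $N\ge0$,
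\[
I^{(m)}\subseteq\overline{\fm^NI^r}\quad\Longleftrightarrow\quad
\alpha(I^{(m)})\ge N+r\alpha(I).
\]
\item Suppose that $I$ is a sum of ideals $D_\sigma$, and that $\operatorname{char}\kk=0$ or $A$ is Hankel. Then
\[
\alpha(I^{(m)})=mv+(\beta-1)\left\lceil\frac{mv}{h}\right\rceil .
\]
If $I$ is generated in one degree, then \textup{(iv)} holds without the integral closure, and $\rho(I)=\widehat\rho(I)$. If $I=D_\sigma$, then $\cR_s(I)$ is normal.
\end{enumerate}
\end{theorem}

For $I=D_\sigma$ in characteristic zero, the formulas specialize to those of \cite{BMMSS}. In characteristic zero, part (v) covers every integrally closed invariant ideal. The assertion on singularities comes from a result on algebras defined by finitely many valuations $v_w$, Theorem~\ref{thm:Freg}, which also gives the following.

\begin{theorem}\label{thm:intro-F}
In all four settings and in every positive characteristic, the rings
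\[
A,\qquad \cR_s(\fp_j),\qquad
\bigoplus_{m\in\ZZ^q}\bigl(\fp_1^{(m_1)}\cap\cdots\cap\fp_q^{(m_q)}\bigr)T_1^{m_1}\cdots T_q^{m_q}
\]
are strongly $F$-regular. Here $\fp_j^{(m)}=A$ for $m\le0$.
\end{theorem}

This answers \cite[Question~4.8]{CMSV}, and it upgrades the $F$-splitting of symmetric and Hankel symbolic Rees algebras in \cite{DMN} to strong $F$-regularity. One would like to allow all $\GL_2$-stable ideals in the Hankel case of Theorem~\ref{thm:main}. This is impossible.

\begin{theorem}\label{thm:intro-counter}
Let $\operatorname{char}\kk=0$, and let $A$ be the Hankel ring of rank $q$ in $n\ge3$ variables. Every $\GL_2$-stable ideal of $A$ has a finitely generated symbolic Rees algebra if and only if $q=1$ or $n=3$.
\end{theorem}

Examples~\ref{ex:degrees} and~\ref{ex:rho} show that the hypotheses on $I$ in parts (iv) and (v) cannot be dropped. Two cases remain incomplete. For symmetric matrices in characteristic two we prove Theorem~\ref{thm:intro-F} and finite generation for all stable ideals, but not the rest of Theorem~\ref{thm:main}. In the classical settings in positive characteristic, we prove part (v) only when the product formula \eqref{eq:PF} holds, and that formula can fail in small characteristic.

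Section~\ref{sec:background} fixes notation. Section~\ref{sec:settings} constructs the valuations $v_w$ and a basis adapted to all of them. We describe integral closures and symbolic powers in Section~\ref{sec:symbolic}, study Rees algebras in Section~\ref{sec:Rees}, and compute the asymptotic invariants in Section~\ref{sec:asymptotic}.

\section{Symbolic powers, diagrams, and Frobenius}\label{sec:background}

\subsection{Symbolic powers}

As in \cite{BMMSS}, we put
\[
I^{(m)}=\bigcap_{\fp\in\Ass(A/I)}(I^mA_\fp\cap A),\qquad
\cR_s(I)=\bigoplus_{m\ge0}I^{(m)}T^m .
\]
For a homogeneous ideal $I$, let $\alpha(I)$ and $\omega(I)$ be the least and the greatest degree of a minimal generator. The Waldschmidt constant is $\widehat\alpha(I)=\lim_m\alpha(I^{(m)})/m$. The resurgence \cite{BH} and asymptotic resurgence \cite{GHV} are
\[
\rho(I)=\sup\{m/r: I^{(m)}\not\subseteq I^r\},\qquad
\widehat\rho(I)=\sup\{m/r: I^{(mt)}\not\subseteq I^{rt}\text{ for }t\gg0\}.
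\]
The value of a valuation on an ideal is its minimum on that ideal.

\subsection{Young diagrams and upper sets}

A \emph{diagram} is a partition $\lambda$, possibly empty, with parts at most $q$. Its conjugate $\lambda^\vee$ is regarded as a vector in $\NN^q$. Under concatenation $\lambda*\sigma$, diagrams form a free commutative monoid on $(1),\dots,(q)$. Put
\[
\gamma_j(\lambda)=\sum_i(\lambda_i-j+1)_+=\lambda_j^\vee+\cdots+\lambda^\vee_q,\qquad
\gamma=(\gamma_1,\dots,\gamma_q).
\]
The map $\gamma$ is additive and injective, $\gamma_1(\lambda)=|\lambda|$, and $j\mapsto\gamma_j(\lambda)$ is convex. Moreover $\langle w,\gamma(\lambda)\rangle=\sum_ig_w(\lambda_i)$. Vectors are compared componentwise. An \emph{upper set} is a subset $E\subseteq\RR^q$ with $E+\RR^q_{\ge0}=E$.

\subsection{Strong $F$-regularity}

Let $R$ be a finitely generated $\kk$-domain of characteristic $p>0$. An additive map $\psi\colon R\to R$ is \emph{$p^{-e}$-linear} if $\psi(f^{p^e}g)=f\psi(g)$. The ring $R$ is \emph{strongly $F$-regular} if every nonzero element is sent to $1$ by such a map, for some $e\ge1$. Strongly $F$-regular rings are Cohen--Macaulay, and direct summands of regular rings are strongly $F$-regular \cite[Theorem~3.1]{HH}. We use the criterion of \cite[Theorem~3.3]{HH}: if $R_\delta$ is strongly $F$-regular and $\psi(\delta)=1$ for one $p^{-e}$-linear map $\psi$, then $R$ is strongly $F$-regular. In characteristic zero, a ring whose reductions modulo all large primes are strongly $F$-regular has rational singularities \cite[Theorem~4.3]{Sm}.

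\section{Valuations in the four determinantal settings}\label{sec:settings}

\subsection{Rank ideals and a parametrization}

Let $S$ be the polynomial ring in the entries of a generic $a\times b$, symmetric $n\times n$, or alternating $n\times n$ matrix $X$. In the Hankel case let $S=\kk[x_1,\dots,x_n]$, and let $H_t=(x_{i+j-1})$ be the Hankel matrix of size $t\times(n-t+1)$. Let $\ell$ be $\min\{a,b\}$, $n$, $\lfloor n/2\rfloor$, or $\lceil n/2\rceil$, respectively. To treat the cases together, a \emph{$t$-minor} will mean a $2t$-Pfaffian in the alternating case and a maximal minor of $H_t$ in the Hankel case.

For $1\le t\le\ell$, let $P_t$ be generated by the $t$-minors, and put $P_{\ell+1}=0$. In every characteristic $S/P_t$ is a normal domain, and $\hgt P_t$ equals
\begin{equation}\label{eq:heights}
(a-t+1)(b-t+1),\qquad\binom{n-t+2}2,\qquad\binom{n-2t+2}2,\qquad n-2t+2
\end{equation}
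for $t\le\ell$ in the four cases; see \cite{BV,Co94,KL,CMSV}. In the Hankel case $P_t$ contains the $t\times t$ minors of every $H_s$ \cite[Corollary~2.2]{Co}.

Fix $1\le q\le\ell$, and put $A=S/P_{q+1}$ and $\fp_t=P_tA$. Let $\delta_t$ be the upper-left $t$-minor, with $\delta_0=1$, and put $K_\lambda=\prod_i\delta_{\lambda_i}$. A \emph{product of shape $\lambda$} is a product of minors of sizes $\lambda_1,\lambda_2,\dots$.

\begin{lemma}\label{lem:order}
If a matrix has rank at most $k$ modulo a prime $\fP$, then its $t\times t$ minors lie in $\fP^{((t-k)_+)}$. The same holds for the $2t$-Pfaffians of an alternating matrix of rank at most $2k$ modulo $\fP$. In particular $P_t\subseteq P_j^{((t-j+1)_+)}$.
\end{lemma}

\begin{proof}
After localizing at $\fP$ and changing bases, the matrix is the direct sum of an invertible block of size at most $k$, respectively $2k$, and a block with entries in the maximal ideal.
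\end{proof}

Let $u_1,\dots,u_q$ be variables and put $d_k=u_1\cdots u_k$. Let $\mathbf D$ be the diagonal matrix with entries $d_1,\dots,d_q$. In the alternating case use instead the diagonal blocks $\left(\begin{smallmatrix}0&d_k\\-d_k&0\end{smallmatrix}\right)$. With generic matrices $Y,Z$ and variables $z_1,\dots,z_q$, the substitutions
\[
X\mapsto Y\mathbf DZ^\tp,\qquad X\mapsto Y\mathbf DY^\tp,\qquad X\mapsto Y\mathbf DY^\tp,\qquad
x_i\mapsto\sum_{k=1}^qd_kz_k^{i-1}
\]
define, in the four cases, a homomorphism
\[
\Phi\colon A\longrightarrow B[d_1,\dots,d_q]\subseteq B[u_1,\dots,u_q],
\]
where $B$ is the polynomial ring in the remaining variables. The last substitution also factors $H_t$ as $Y\mathbf DZ^\tp$, with Vandermonde matrices $Y$ and $Z$.

Write $Y_J$ for the minor of $Y$ on the rows $J$ and the first $|J|$ columns. By the Cauchy--Binet formula and its Pfaffian analogue, $\Phi$ sends a $t$-minor to a $B$-linear combination of squarefree monomials of degree $t$ in the $d_k$. The coefficient of $d_1\cdots d_t$ is $Y_JZ_{J'}$ for the minor with rows $J$ and columns $J'$, where $Z=Y$ in the symmetric case. It is $Y_J$ for the Pfaffian on $J$. Hence a product $\mu$ of shape $\lambda$ satisfies
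\begin{equation}\label{eq:lc}
\Phi(\mu)\in u^{\gamma(\lambda)}\bigl(\lc(\mu)+(u_1,\dots,u_q)\bigr),\qquad 0\ne\lc(\mu)\in B,
\end{equation}
where $\lc(\mu)$ is the product of these coefficients. Note that $u^{\gamma(\lambda)}=d^{\lambda^\vee}$ is also the largest $d$-monomial of $\Phi(\mu)$ in the lexicographic order with $d_1>\cdots>d_q$.

\subsection{The classical settings}

Let $G=\GL_a\times\GL_b$ act by $f(X)\mapsto f(M^\tp XM')$ in the generic case, and let $G=\GL_n$ act by $f(X)\mapsto f(M^\tp XM)$ otherwise. Let $U\subset G$ be the upper unitriangular subgroup. We view $\mathbf D$, padded with zeros, as a matrix of the size of $X$. Restriction to these matrices is equivariant for the diagonal torus, and $d^\nu$ has weight
\[
\chi(\nu)=(\nu,\nu),\qquad 2\nu,\qquad\text{or}\qquad(\nu_1,\nu_1,\dots,\nu_q,\nu_q),
\]
padded with zeros.

\begin{lemma}\label{lem:classical}
In the classical settings the following hold in every characteristic.
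\begin{enumerate}
\item The ring $A$ is spanned by a set of products of minors in which the products of any one shape have linearly independent coefficients $\lc(\mu)$.
\item The elements $K_\lambda$ form a basis of $A^U$, and $K_\lambda$ has weight $\chi(\lambda^\vee)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The standard products span $S$ over any field \cite{DP}, and those with a factor of size greater than $q$ vanish in $A$. They are indexed by pairs of standard tableaux in the generic case, and by a single standard tableau in the other cases. Accordingly $\lc(\mu)$ is $Y_{\mathcal T}Z_{\mathcal T'}$ or $Y_{\mathcal T}$, where $Y_{\mathcal T}$ is the product of the $Y_J$ over the rows $J$ of $\mathcal T$. For a diagonal term order, the leading monomial of $Y_{\mathcal T}$ records the entries of each column of $\mathcal T$, and so determines $\mathcal T$. This proves (i).

By Gaussian elimination, a general point of $\operatorname{Spec}A$ lies in the $U$-orbit of a matrix $\mathbf D$. Thus restriction embeds $A^U$ in $\kk[d_1,\dots,d_q]$. A weight vector of $A^U$ has dominant weight, so it restricts to a scalar multiple of some $d^{\lambda^\vee}$. This monomial is the restriction of $K_\lambda\in A^U$.
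\end{proof}

\subsection{Hankel matrices}

The Jacobian determinant of the polynomials $\sum_kd_kz_k^{i-1}$, for $1\le i\le2q$, is $\pm\prod_kd_k\prod_{k<l}(z_k-z_l)^4$. These polynomials are therefore algebraically independent. Since $A$ is a domain of dimension $\min\{n,2q\}$, the map $\Phi$ is injective.

For a diagram $\lambda$ with conjugate $\nu$, put
\[
\Pi_\lambda=\prod_{k<l}(z_k-z_l)^{2\nu_l},\qquad
e_k(\lambda)=\sum_{i:\lambda_i\ge k}(n+1-2\lambda_i).
\]
Let $V_\lambda\subset\kk[z_1,\dots,z_q]$ consist of the polynomials that have degree at most $e_k(\lambda)$ in each $z_k$ and are symmetric in $z_k,z_l$ whenever $\nu_k=\nu_l$.

\begin{lemma}\label{lem:span}
The coefficients $\lc(\mu)$ of the products of shape $\lambda$ span $\Pi_\lambda V_\lambda$.
\end{lemma}

\begin{proof}
For $\lambda=(s)$, these coefficients are $\Pi_{(s)}$ times the Schur polynomials in $z_1,\dots,z_s$ of degree at most $n+1-2s$ in each variable. Those Schur polynomials form a basis of $V_{(s)}$. In general write $\lambda=(s)*\lambda'$ with $s=\lambda_1$. Since $\Pi_\lambda=\Pi_{(s)}\Pi_{\lambda'}$, it suffices by induction to show that $V_{(s)}V_{\lambda'}=V_\lambda$.

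Let $s_1<\cdots<s_k=s$ be the distinct parts of $\lambda$, and put $r_j=s_j-s_{j-1}$ with $s_0=0$. On $\PP^r=\operatorname{Sym}^r\PP^1$, the sections of $\cO(e)$ are the symmetric polynomials in $r$ variables of degree at most $e$ in each. Addition of divisors is a finite map
\[
\pi\colon\PP^{r_1}\times\cdots\times\PP^{r_k}\longrightarrow\PP^s,\qquad\pi^*\cO(1)=\cO(1,\dots,1).
\]
Put $c_j=e_{s_j}(\lambda')$ and $\mathcal F=\pi_*\cO(c_1,\dots,c_k)$. With $e=n+1-2s\ge0$, we have
\[
V_{\lambda'}=H^0(\mathcal F),\qquad V_{(s)}=H^0(\cO_{\PP^s}(e)),\qquad V_\lambda=H^0(\mathcal F(e)).
\]
By Mumford's regularity theorem, the multiplication map is surjective if $H^i(\mathcal F(-i))=0$ for all $i>0$.

For $j<k$ the number $s_j$ is a part of $\lambda'$, so $c_j\ge n+1-2s_j\ge s-s_j$. Also $c_k\ge0=s-s_k$. Suppose that $H^i(\mathcal F(-i))\ne0$ with $i>0$. The K\"unneth formula gives a nonempty set $J$ with $i=\sum_{j\in J}r_j$ and $c_j<i-r_j$ for all $j\in J$. For the least $j\in J$ we have $i-r_j\le s-s_j\le c_j$, a contradiction.
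\end{proof}

The next lemma is a characteristic-free form of the filtration by diagonal specializations used by Feigin and Stoyanovsky \cite{FS}.

\begin{lemma}\label{lem:divide}
Let $0\ne f\in A$ be homogeneous, and let $c\,d^\nu$, with $c\in B$, be the lexicographically largest term of $\Phi(f)$. Then $\nu=\lambda^\vee$ for a diagram $\lambda$, and $c\in\Pi_\lambda V_\lambda$.
\end{lemma}

\begin{proof}
The polynomial $\Phi(f)$ is invariant under permutations of the pairs $(d_k,z_k)$. Hence $\nu$ is weakly decreasing, and $c$ is symmetric in $z_k,z_l$ when $\nu_k=\nu_l$, as is $\Pi_\lambda$. Also
\[
\deg_{z_k}c\le(n-1)\nu_k=e_k(\lambda)+\deg_{z_k}\Pi_\lambda .
\]
It remains to show that $\epsilon^{2\nu_l}$ divides $c$, where $k<l$ and $\epsilon=z_l-z_k$.

Let $Q\in B[d_k,d_l]$ be the coefficient of $\prod_{i\ne k,l}d_i^{\nu_i}$ in $\Phi(f)$. It is homogeneous of degree $\nu_k+\nu_l$ in $d_k,d_l$, and $\deg_{d_k}Q\le\nu_k$ by the maximality of $\nu$. So $d_l^{\nu_l}$ divides $Q$, and by symmetry so does $d_k^{\nu_l}$. Put $y=d_k+d_l$ and $y'=\epsilon d_l$. The identity
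\[
d_kz_k^i+d_lz_l^i=y\,z_k^i+y'\,\frac{z_l^i-z_k^i}{\epsilon}
\]
shows that $Q$ lies in the polynomial ring $B[y,y']$. In this ring, $y'=\epsilon d_l$, $\epsilon y-y'=\epsilon d_k$, and $\epsilon$ are pairwise non-associate primes. The $\nu_l$-th powers of the first two divide $Q$ after $\epsilon$ is inverted, so they divide $Q$ in $B[y,y']$. Thus $(\epsilon^2d_kd_l)^{\nu_l}$ divides $Q$ in $B[d_k,d_l]$. Since $c$ is a coefficient of $Q$, we are done.
\end{proof}

\subsection{The uniform valuation package}

By an \emph{exponent} of $f\in A$ we mean a vector $x\in\NN^q$ such that $u^x$ has a nonzero coefficient in $\Phi(f)$. For $w\in\RR^q_{\ge0}$ and an upper set $E$, put
\[
v_w(f)=\min\{\langle w,x\rangle:x\text{ an exponent of }f\},\qquad
D(E)=\sum_{\gamma(\lambda)\in E}D_\lambda .
\]
Write $v_j$ for $v_w$ when $w$ is the unit vector $\mathbf e_j$. On homogeneous elements, $v_1$ is the degree.

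\begin{theorem}\label{thm:package}
The following hold in all four settings and in every characteristic.
\begin{enumerate}
\item The ring $A$ has a basis of products of minors with the following property. For every $f\in A$, the exponents of $f$ generate the same upper set as the vectors $\gamma(\lambda)$, where $\lambda$ runs over the shapes in the expansion of $f$.
\item An element lies in $D(E)$ if and only if all its exponents lie in $E$.
\item Each $v_w$ extends to a valuation of $\Frac A$, and $\fp_j^{(m)}=\{f\in A:v_j(f)\ge m\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:classical}(i) also holds in the Hankel case. Indeed, by Lemma~\ref{lem:span} we can choose products of each shape $\lambda$ whose coefficients $\lc(\mu)$ form a basis of $\Pi_\lambda V_\lambda$. By Lemma~\ref{lem:divide}, subtracting a linear combination of them from a homogeneous $f\ne0$ cancels the largest term of $\Phi(f)$. Since $\Phi$ is injective, induction shows that they span $A$.

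In any setting, let $f$ be a nontrivial linear combination of the spanning products. By \eqref{eq:lc}, every exponent of $f$ is at least $\gamma(\lambda)$ for some shape $\lambda$ that occurs. If $\gamma(\lambda)$ is minimal among these vectors, then only products of shape $\lambda$ contribute to the coefficient of $u^{\gamma(\lambda)}$. That coefficient is nonzero, by the independence of the $\lc(\mu)$. So the products form a basis, $\Phi$ is injective, and (i) holds. Part (ii) follows from (i) and \eqref{eq:lc}.

Each $v_w$ is the restriction of a monomial valuation of $B[u]$. By (ii), the ideal $\{v_j\ge m\}$ is the sum of the $D_\lambda$ with $\gamma_j(\lambda)\ge m$, so it lies in $\fp_j^{(m)}$ by Lemma~\ref{lem:order}. Conversely, $v_j\ge1$ on $\fp_j$ and $v_j=0$ on $A\setminus\fp_j$, so $v_j\ge m$ on $\fp_j^{(m)}$.
\end{proof}

\section{Symbolic powers of invariant ideals}\label{sec:symbolic}

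For a nonzero homogeneous ideal $I$, let $E(I)$ be the upper set generated by the exponents of elements of $I$. Let $\NP(I)$ be its convex hull. The minimal elements of $E(I)$ are exponents of generators of $I$. So $\NP(I)$ is a rational polyhedron, and $v_w(I)$ is the minimum of $\langle w,\cdot\rangle$ on it. Since $v_w(IJ)=v_w(I)+v_w(J)$ for all $w\ge0$, we have
\begin{equation}\label{eq:Minkowski}
\NP(IJ)=\NP(I)+\NP(J).
\end{equation}
Let $L_j\subset\RR^q$ be the span of $\mathbf e_1,\dots,\mathbf e_{j-1}$.

\subsection{Sums of products}

The \emph{product formula} is the statement
\begin{equation}\label{eq:PF}
\gamma(\lambda)\ge\gamma(\sigma)\quad\Longrightarrow\quad D_\lambda\subseteq D_\sigma .
\end{equation}
By Theorem~\ref{thm:package}, it says that $D_\sigma=\bigcap_j\fp_j^{(\gamma_j(\sigma))}$ for all $\sigma$. In the form \eqref{eq:PF} it visibly passes from $S$ to $A$. It holds in the classical settings in characteristic zero \cite{DEP,Ab,AD}, and in the Hankel setting in every characteristic \cite[Theorem~3.12]{Co}; see also \cite[Section~3]{BMMSS}.

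\begin{lemma}\label{lem:sums}
Assume \eqref{eq:PF}, and let $I\ne0$ be a sum of ideals $D_\sigma$. Then $I=D(E(I))$, the associated primes of $I$ are rank primes, and
\[
I:\delta_{j-1}^\infty=D(E(I)+L_j)\qquad\text{for }1\le j\le q.
\]
\end{lemma}

\begin{proof}
The set $E=E(I)$ is generated by the vectors $\gamma(\sigma)$, so $I=D(E)$ by \eqref{eq:PF}. By Theorem~\ref{thm:package}(ii), $I$ is contracted from an ideal of $B[u]$ generated by monomials in $u$. Its associated primes are therefore contractions of primes $(u_i:i\in J)$, and such a prime contracts to $\fp_{\min J}$.

In the same way, $D(E+L_j)$ has its associated primes among $\fp_j,\dots,\fp_q$. None of these contains $\delta_{j-1}$, so $I:\delta_{j-1}^\infty\subseteq D(E+L_j)$. Conversely, the first $j-1$ entries of $\gamma((j-1))$ are positive. Hence $\gamma(\lambda)\in E+L_j$ implies $\delta_{j-1}^kD_\lambda\subseteq D(E)$ for large $k$.
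\end{proof}

In particular the largest associated prime of $I$ depends only on $q$ and the diagrams $\sigma$. So the value $\beta=\max\{1,|\sigma|-q(s-1)\}$, found in \cite{BMMSS} for a product $D_\sigma$ of $s$ rank primes, is valid whenever \eqref{eq:PF} holds.

\subsection{Integral closures}

\begin{lemma}\label{lem:invariant}
Let $I$ be an invariant ideal.
\begin{enumerate}
\item The associated primes of $I$ are rank primes. If $I\subseteq\fp_j$, then $IA_{\fp_j}\cap A=I:\delta_{j-1}^\infty$, and this ideal is invariant.
\item Every minimal element of $E(I)$ has the form $\gamma(\sigma)$, with $K_\sigma\in I$ and $|\sigma|\le\omega(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $|\sigma|$ holds because minimal elements are exponents of generators. The Hankel case then follows from Lemma~\ref{lem:sums}. In the classical cases, $G$ is connected and its orbits are classified by rank. So the associated primes of $I$ are stable, hence are rank primes. Part (i) follows, since $\delta_{j-1}\in\fp_i$ exactly when $i<j$.

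For (ii), let $x$ be an exponent of $f\in I$, and write $u^x=d^\nu$. Specialize $Y$ and $Z$ to matrices of full column rank at which the coefficient of $d^\nu$ is nonzero, and complete them to invertible matrices. This gives a translate of $f$ whose restriction to $\mathbf D$ involves $d^\nu$. Hence $\chi(\nu)$ is a weight of $I$. Among the finitely many weights of $I$ that are at least $\chi(\nu)$ in the dominance order, take a maximal one. A vector of that weight is $U$-invariant, so it is a scalar multiple of some $K_\sigma$. Then $|\sigma|=|\nu|$ and $\sigma_1^\vee+\cdots+\sigma_j^\vee\ge\nu_1+\cdots+\nu_j$ for all $j$. This gives $\gamma(\sigma)\le x$, with equality if $x$ is minimal.
\end{proof}

For polynomial rings of characteristic zero, the first assertion below goes back to \cite[Theorem~8.2]{DEP}; see also \cite{HV,BDHM}.

\begin{proposition}\label{prop:closure}
Let $I$ be an invariant ideal. Then $\overline I=D(\NP(I))$. If $\gamma(\lambda)\in\NP(I)$, then $K_\lambda^k\in I^k$ for some $k\ge1$.
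\end{proposition}

\begin{proof}
The ideal $D(\NP(I))$ is the intersection of the valuation ideals $\{v_w\ge v_w(I)\}$, so it contains $\overline I$. Now let $\gamma(\lambda)\in\NP(I)$. In the Hankel case, clearing denominators in a convex combination gives $k\gamma(\lambda)\ge\gamma(\sigma^1*\cdots*\sigma^k)$ with $D_{\sigma^i}\subseteq I$. Then $D_\lambda^k\subseteq I^k$ by \eqref{eq:PF}, which proves both assertions.

In a classical case, let $V$ be a discrete valuation ring between $A$ and $\Frac A$. Some element of $G(V)$ brings $X$ to the form $\mathbf D$, with the $u_j$ replaced by nonzero elements of $V$. This is the Smith normal form, or its alternating or symmetric analogue; the last uses that $2$ is a unit. As $I$ is stable, $IV$ is generated by the values of $I$ at this normal form. So $IV$ contains $u^{\gamma(\sigma)}$ whenever $K_\sigma\in I$. Also $D_\lambda V=u^{\gamma(\lambda)}V$. Let $w_j$ be the order of $u_j$ in $V$. By Lemma~\ref{lem:invariant}(ii), some $K_\sigma\in I$ satisfies $\langle w,\gamma(\sigma)\rangle\le\langle w,\gamma(\lambda)\rangle$. Thus $D_\lambda\subseteq IV$, and the valuative criterion gives $D_\lambda\subseteq\overline I$.

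In particular there is an $s$ with $K_\lambda^{s+k}\in I^k$ for all $k$. The monoid $\Gamma=\{(\tau,k):K_\tau\in I^k\}$ indexes a multiplicative basis of $A[IT]^U$. That algebra is finitely generated \cite[Theorem~16.2]{Gr}, and hence so is $\Gamma$. The cone spanned by $\Gamma$ is therefore closed, and it contains $(\lambda,1)$. So a positive multiple of $(\lambda,1)$ lies in $\Gamma$.
\end{proof}

Let $W=W(I)\subset\NN^q$ be the set of primitive inner facet normals $w$ of $\NP(I)$ with $v_w(I)>0$. By \eqref{eq:Minkowski} and Proposition~\ref{prop:closure},
\begin{equation}\label{eq:decomposition}
\overline{I^m}=\bigcap_{w\in W}\{f\in A:v_w(f)\ge m\,v_w(I)\}.
\end{equation}
The ideals on the right are contracted from discrete valuation rings, so they are primary. This proves Theorem~\ref{thm:main}(i).

\subsection{The symbolic polyhedron}

From now on $\fp_\beta$ is the largest associated prime of the invariant ideal $I$. By Lemma~\ref{lem:invariant}, the ideal $I^{(m)}=I^m:\delta_{\beta-1}^\infty$ is invariant. Put
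\[
\SP(I)=\NP(I)+L_\beta .
\]

\begin{proposition}\label{prop:symbolic}
For $m\ge1$ we have $I^{(m)}\subseteq D(m\SP(I))$. If $\gamma(\lambda)\in m\SP(I)$, then $K_\lambda^k\in I^{(km)}$ for some $k\ge1$. If \eqref{eq:PF} holds and $I$ is a sum of ideals $D_\sigma$, then
\begin{equation}\label{eq:symbolic-sum}
I^{(m)}=D\bigl(E(I)+\cdots+E(I)+L_\beta\bigr),
\end{equation}
with $m$ summands $E(I)$.
\end{proposition}

\begin{proof}
We have $\gamma(\lambda)\in m\SP(I)$ if and only if $\gamma(\lambda)+s\gamma((\beta-1))\in\NP(I^m)$ for some $s\in\NN$. This holds when $K_\lambda\in I^{(m)}$, so the inclusion follows from Lemma~\ref{lem:invariant}(ii) applied to $I^{(m)}$. Conversely, it implies $(K_\lambda\delta_{\beta-1}^s)^k\in I^{km}$ for some $k$, by Proposition~\ref{prop:closure}. The last assertion is Lemma~\ref{lem:sums} applied to $I^m$.
\end{proof}

\section{The symbolic Rees algebra of an invariant ideal}\label{sec:Rees}

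\subsection{A splitting compatible with the valuations}

The polynomials $F$ below are of the kind used in \cite{CMSV,DMN}, and the estimate \eqref{eq:symbolic-split} is the symbolic $F$-splitting of \cite{DMN}. We need the splitting to be compatible with every $v_w$ on the quotient $A$, and to tolerate a pole along a $q$-minor.

\begin{proposition}\label{prop:splitting}
Let $\operatorname{char}\kk=p>0$. In each of the four settings there are a $p^{-1}$-linear map $\phi$ on $\Frac A$ and a $q$-minor $\delta$ such that:
\begin{enumerate}
\item $\phi(1)=1$ and $\phi(A)\subseteq A$;
\item $v_w(\phi(f))\ge v_w(f)/p$ for all $f\in\Frac A$ and all $w\in\RR^q_{\ge0}$;
\item $A_\delta$ is regular, and $\phi^e(\delta^{-1}A)\subseteq A$ for all large $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the polynomial $F$.} Define a product of minors $F\in S$ as follows.
\begin{itemize}
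\item In the generic case, say with $a\le b$, take for each diagonal of $X$ the minor having it as main diagonal. The sizes $1,\dots,a-1$ occur twice, and the size $a$ occurs $b-a+1$ times.
\item In the symmetric case, take the upper-right minors of sizes $1,\dots,n$.
\item In the alternating case, take for each $3\le c\le2n-1$ the Pfaffian on the indices that occur in the pairs $1\le i<i'\le n$ with $i+i'=c$.
\item In the Hankel case, take $\det(x_{i+j-1})$ of size $\lceil n/2\rceil$ and $\det(x_{i+j})$ of size $\lfloor n/2\rfloor$.
\end{itemize}
Order the variables row by row, from left to right in the first two cases and from right to left in the third. In the Hankel case order them by $x_1>\cdots>x_n$. The lexicographic leading term of $F$ is then, up to sign, the product of all the variables.

The sum of $(t-j+1)_+$ over the sizes $t$ of the factors equals $\hgt P_j$, for $1\le j\le\ell$. In the alternating case this sum counts the pairs with $i'-i>2(j-1)$, of which there are $\binom{n-2j+2}2$. The other cases are immediate from \eqref{eq:heights}. By Lemma~\ref{lem:order}, $F\in P_j^{(\hgt P_j)}$.

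\emph{Step 2: the splitting.} Let $\Tr$ be the $p^{-1}$-linear map on $S$ that sends the product of the $(p-1)$-st powers of all variables to $1$, and kills the other monomials with all exponents less than $p$. Put $\phi(f)=\Tr(F^{p-1}f)$. The degree and leading term of $F$ give $\phi(1)=1$. We claim that if $\fP\subset S$ is a prime of height $c$ and $F\in\fP^{(c)}$, then
\begin{equation}\label{eq:symbolic-split}
\phi(\fP^{(m)})\subseteq\fP^{(\lceil m/p\rceil)}\qquad\text{for all }m\ge0.
\end{equation}
Indeed, let $y_1,\dots,y_c$ be regular parameters of $S_\fP$. A monomial $\prod y_i^{a_i}$ of degree at least $c(p-1)+m$ satisfies $\sum\lfloor a_i/p\rfloor\ge m/p$. The localization of $\Tr$ sends its multiples into $\fP^{\lceil m/p\rceil}S_\fP$, which proves the claim.

In particular $\phi(P_{q+1})\subseteq P_{q+1}$, so $\phi$ descends to $A$. It extends to $\Frac A$ by $\phi(f/g)=\phi(fg^{p-1})/g$. This proves (i).

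An element $f\in D_\lambda$ lifts to $\bigcap_jP_j^{(\gamma_j(\lambda))}$. By \eqref{eq:symbolic-split} and Theorem~\ref{thm:package}(iii), we have $v_j(\phi(f))\ge\gamma_j(\lambda)/p$ for all $j$. So every exponent of $\phi(f)$ is at least $\gamma(\lambda)/p$. Expanding in the basis of Theorem~\ref{thm:package}(i) gives (ii) on $A$. The formula for $\phi(f/g)$ then gives it on $\Frac A$.

\emph{Step 3: part \textup{(iii)} when $F$ has a factor $\delta$ of size $q$.} This covers the classical settings, and the Hankel setting with $q=\ell$. Here $\phi(\delta A)\subseteq\delta A$, so $\phi(f/\delta)=\phi(\delta^{p-1}f)/\delta\in A$ for $f\in A$. The ring $A_\delta$ is regular, because either $A=S$ or $\operatorname{Spec}A_\delta$ is open in the smooth variety of matrices of one fixed rank.

\emph{Step 4: part \textup{(iii)} in the Hankel setting with $q<\ell$.} Take $\delta=\delta_q$. For $j>q$, the minor of $H_{q+1}$ on the columns $1,\dots,q,j$ expresses $\delta x_{q+j}$ in terms of earlier variables. Since $\dim A=2q$, it follows that $A_\delta=\kk[x_1,\dots,x_{2q}]_\delta$ is regular.

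Let $\fP\subset S$ be generated by the maximal minors of the first $q$ rows of $H_{q+1}$. This is the $q$-th Hankel rank ideal in the variables $x_1,\dots,x_{n-1}$. It is prime of height $n-2q+1$, and it contains $\delta$ and $P_{q+1}$. We claim that $\sqrt{\delta A}=\fP A$. At a point of $V(P_{q+1})\setminus V(\fP)$, the last row of $H_{q+1}$ is a combination of the first $q$ rows. So the sequence $(x_i)$ satisfies a monic linear recurrence of order $q$. In the matrix formed by the first $q$ rows, every column is then a combination of the first $q$ columns. That matrix has rank $q$, so $\delta\ne0$ at the point. This proves the claim.

The two factors of $F$ have sizes adding up to $n$, and one of them does not involve $x_n$. Modulo $\fP$, the matrix of that factor has rank at most $q-1$, and the matrix of the other has rank at most $q$. By Lemma~\ref{lem:order}, $F\in\fP^{(n-2q+1)}$. So $\phi(\fP)\subseteq\fP$ by \eqref{eq:symbolic-split}.

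Let $\ord$ be the valuation of the height-one prime $\fP A$ of the normal ring $A$. Every nonzero $f\in\Frac A$ is a $p$-th power times an element of order between $1$ and $p$. Hence $\ord\phi(f)\ge(\ord f)/p$. If $f\in A$ and $p^e>\ord\delta$, it follows that $\ord\phi^e(f/\delta)>-1$. Thus $\phi^e(f/\delta)$ is an element of $A_\delta$ with no pole along the only height-one prime containing $\delta$. By normality it lies in $A$.
\end{proof}

\subsection{Singularities}

In the next theorem $w=0$ is allowed. The corresponding condition simply restricts the degrees $m$ that occur.

\begin{theorem}\label{thm:Freg}
Let $A$ be any of the four rings, in any characteristic. For a finite set $\Omega\subset\NN^q\times\ZZ^k$, put
\[
R=\bigoplus_{m\in\ZZ^k}\{f\in A:v_w(f)\ge\langle c,m\rangle\text{ for all }(w,c)\in\Omega\}\,T^m
\subseteq A[T_1^{\pm1},\dots,T_k^{\pm1}].
\]
Then $R$ is a finitely generated normal Cohen--Macaulay domain. It is strongly $F$-regular if $\operatorname{char}\kk>0$, and it has rational singularities if $\operatorname{char}\kk=0$.
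\end{theorem}

\begin{proof}
Finite generation and normality follow as in \cite{BMMSS}. By Theorem~\ref{thm:package}, $R$ is spanned by the elements $\mu T^m$, where $\mu$ is a product of shape $\lambda$ and $\langle w,\gamma(\lambda)\rangle\ge\langle c,m\rangle$ for all $(w,c)\in\Omega$. These pairs $(\lambda,m)$ form a finitely generated monoid by Gordan's lemma. So $R$ is generated by a finite list of elements $\mu T^m$ that does not depend on $\kk$. Moreover $R$ is the intersection of the normal ring $A[T^{\pm1}]$ with the rings of the valuations $\sum f_mT^m\mapsto\min_m\{v_w(f_m)-\langle c,m\rangle\}$. Hence $R$ is normal.

Let $\operatorname{char}\kk=p>0$, and take $\phi$ and $\delta$ from Proposition~\ref{prop:splitting}. Since $v_w(\delta)>0$ for $w\ne0$, we have $R_\delta=A_\delta[M]$, where
\[
M=\{m\in\ZZ^k:\langle c,m\rangle\le0\text{ for all }(0,c)\in\Omega\}.
\]
This is a finitely generated normal monoid. So $R_\delta$ is a direct summand of a ring obtained from $A_\delta$ by adjoining variables and inverting some of them. In particular $R_\delta$ is strongly $F$-regular.

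Choose $e$ so large that $\phi^e(\delta^{-1}A)\subseteq A$ and $p^e>v_w(\delta)$ for all $(w,c)\in\Omega$. Define a $p^{-e}$-linear map on $A[T^{\pm1}]$ by
\[
\psi(fT^m)=\begin{cases}\phi^e(f/\delta)\,T^{m/p^e}&\text{if }m\in p^e\ZZ^k,\\0&\text{otherwise.}\end{cases}
\]
Then $\psi(\delta)=1$. If $fT^{p^em}\in R$ and $(w,c)\in\Omega$, then
\[
v_w\bigl(\phi^e(f/\delta)\bigr)\ge\frac{p^e\langle c,m\rangle-v_w(\delta)}{p^e}>\langle c,m\rangle-1.
\]
Since $v_w$ takes integer values, $\psi(R)\subseteq R$. The criterion of Hochster and Huneke shows that $R$ is strongly $F$-regular.

Let $\operatorname{char}\kk=0$. Define $A_\ZZ$ by the same minors over $\ZZ$, and let $R_\ZZ\subseteq A_\ZZ[T^{\pm1}]$ be generated by the finite list above. By generic freeness \cite[Lemma~8.1]{HR}, the quotient $A_\ZZ[T^{\pm1}]/R_\ZZ$ becomes free after inverting a nonzero integer. Hence $R_\ZZ\otimes\kk=R$, and for large $p$ the ring $R_\ZZ\otimes\overline{\mathbb F}_p$ is the algebra defined by $\Omega$ over $\overline{\mathbb F}_p$. That ring is strongly $F$-regular, and so is its direct summand $R_\ZZ\otimes\mathbb F_p$. Thus $R$ has rational singularities.
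\end{proof}

Theorem~\ref{thm:intro-F} follows, since each of its three rings has this form by Theorem~\ref{thm:package}(iii).

\subsection{Finite generation}

Let a connected reductive group $G$, with maximal unipotent subgroup $U$, act rationally on a commutative $\kk$-algebra $R$. We use two facts that hold in every characteristic. First, $R$ is finitely generated if and only if $R^U$ is \cite[Theorem~16.2]{Gr}. Second, under an equivariant surjection of finitely generated domains, every highest weight vector of the target has a power that lifts to a highest weight vector \cite[Theorem~1.1]{Kn}.

The use of $U$-invariants for symbolic Rees algebras is due to Bisui and Seceleanu \cite{BS}. The next result frees their argument from the Littlewood--Richardson rule and from characteristic zero.

\begin{proposition}\label{prop:spherical}
Let $G$ act rationally on a finitely generated $\kk$-domain $C$, and suppose that the weight spaces of $C^U$ have dimension at most one. Then $\cR_s(I)$ is finitely generated for every $G$-stable ideal $I\subset C$.
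\end{proposition}

\begin{proof}
Let $M$ be the monoid of weights of $C^U$, and let $f_\chi$ span the weight space of $\chi\in M$. The monoids $M$ and $\Gamma=\{(\chi,m):f_\chi\in I^m\}$ are finitely generated, since $C^U$ and $C[IT]^U$ are. Each $P\in\Ass(C/I)$ is stable. The monoid $M_P=\{\chi:f_\chi\notin P\}$ is generated by the generators of $M$ that it contains.

The ideal $J=I^m:(I^mC_P\cap C)$ is stable and is not contained in $P$. Its image $J'$ in $C/P$ contains a highest weight vector $f$. Lifting a power of $fT$ along $C[JT]\to(C/P)[J'T]$, we find $\chi'\in M_P$ with $f_{\chi'}\in J$. Therefore $f_\chi\in I^mC_P$ if and only if $(\chi+\chi',m)\in\Gamma$ for some $\chi'\in M_P$. So the weight monoid of $\cR_s(I)^U$ is
\[
(M\times\NN)\cap\bigcap_{P\in\Ass(C/I)}\bigl(\Gamma+(-M_P)\times\{0\}\bigr).
\]
By Gordan's lemma, a finite intersection of finitely generated submonoids of a lattice is finitely generated. Hence $\cR_s(I)^U$ is finitely generated, and so is $\cR_s(I)$.
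\end{proof}

By Lemma~\ref{lem:classical}(ii), this applies to all the classical rings, including the symmetric ones in characteristic two.

\begin{theorem}\label{thm:Rees}
For an invariant ideal $I$, the algebra $\cR_s(I)$ is finitely generated, and its normalization is
\[
R=\bigoplus_{m\ge0}D(m\SP(I))\,T^m,
\]
with $A$ in degree zero. The conclusions of Theorem~\ref{thm:Freg} hold for $R$. If \eqref{eq:PF} holds and $I=D_\sigma$, then $\cR_s(I)=R$.
\end{theorem}

\begin{proof}
For finite generation only the Hankel case remains. Write $I=D_{\sigma^1}+\cdots+D_{\sigma^s}$. The pairs $(\lambda,k)$, with $k\in\NN^s$ and $\gamma_j(\lambda)\ge\sum_ik_i\gamma_j(\sigma^i)$ for all $j\ge\beta$, form a finitely generated monoid. By \eqref{eq:symbolic-sum}, $\cR_s(I)$ is the sum of the corresponding $D_\lambda T^{|k|}$, so it is finitely generated.

The polyhedron $\SP(I)$ is a rational upper set, so it is defined by finitely many inequalities $\langle w,x\rangle\ge c$ with $w\in\NN^q$ and $c\in\ZZ$. Thus $R$ is an algebra as in Theorem~\ref{thm:Freg}; the pair $(0,-1)$ imposes $m\ge0$. By Proposition~\ref{prop:symbolic}, $R$ contains $\cR_s(I)$, and the two rings have the same fraction field. If $\gamma(\lambda)\in m\SP(I)$, then $K_\lambda^k\in I^{(km)}$ for some $k$. Proposition~\ref{prop:closure} gives $D_\lambda^k\subseteq\overline{I^{(km)}}$. So $D_\lambda T^m$ is integral over $\cR_s(I)$, and $R$ is the normalization. Finally $E(D_\sigma)$ is convex, so the last assertion follows from \eqref{eq:symbolic-sum}.
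\end{proof}

\subsection{A stable ideal with non-Noetherian symbolic Rees algebra}

Like the classical example of Rees \cite{Re}, our construction rests on a divisor class of infinite order on a plane cubic. Here the cubic is cuspidal, and everything can be computed directly.

\begin{proof}[Proof of Theorem~\ref{thm:intro-counter}]
The group $\GL_2$ acts transitively on the nonzero points of the cone over the rational normal curve. So for $q=1$, every nonzero proper stable ideal is $\fm$-primary, and its symbolic and ordinary powers agree. The case $n=3$, $q=2$ is that of symmetric $2\times2$ matrices, which is covered by Proposition~\ref{prop:spherical}.

Let $q\ge2$ and $n\ge4$. Put $y_i=x_{i+1}$ and give $y_i$ weight $i$. Then $A$ is graded by degree and by weight, its weight-zero part is $\kk[y_0]$, and $y_0,\dots,y_3$ are algebraically independent. The Lie algebra $\mathfrak{sl}_2$ acts through the derivations $\mathsf e(y_i)=iy_{i-1}$ and $\mathsf f(y_i)=(n-1-i)y_{i+1}$. The elements
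\[
c_2=y_0y_2-y_1^2,\qquad c_3=y_0^2y_3-3y_0y_1y_2+2y_1^3
\]
lie in $\fp_2$ and are killed by $\mathsf e$. Put $\xi=c_2^3$ and $\eta=4c_2^3+c_3^2$. Both have degree $6$ and weight $6$, and $\eta=y_0^2\Delta$ with
\[
\Delta=y_0^2y_3^2-6y_0y_1y_2y_3+4y_0y_2^3+4y_1^3y_3-3y_1^2y_2^2 .
\]
Let $Q$ be the span of $\eta^3+\eta^2\xi$, $\eta\xi^2$, and $\xi^3$, and put
\[
J=(\mathsf f^kQ:k\ge0)+\fp_2^{10},\qquad I=JA_{\fp_2}\cap A .
\]
Both ideals are $\GL_2$-stable with radical $\fp_2$, and $I$ is primary. The associated primes of $J^m$ are stable, so they are among $\fp_2$ and $\fm$. Hence $I^{(m)}=J^m:y_0^\infty$.

The elements of $Q$ have weight $18$, and the other generators of $J$ have larger weight. So $I^{(m)}$ vanishes in weights less than $18m$, and its part of weight $18m$ is
\[
M_m=A\cap\kk[y_0^{\pm1}]\,Q^m .
\]
We claim that the least degree in $M_m$ is $12m+2$. Since $Q\cdot\kk[\xi,\eta]_1=\kk[\xi,\eta]_4$, induction on $m$ gives
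\[
Q^m=\kk\,(\eta^{3m}+m\,\eta^{3m-1}\xi)+\xi^2\,\kk[\xi,\eta]_{3m-2}.
\]
As $m\ne0$ in $\kk$, the largest power of $\eta$ dividing a nonzero element of $Q^m$ in $\kk[\xi,\eta]$ is $\eta^{3m-1}$.

Write a nonzero $f\in Q^m$ as $\eta^kf'$, with $f'\in\kk[\xi,\eta]$ not divisible by $\eta$. The substitution $y_i\mapsto z_1^i-z_2^i$ is defined on $A$, since $q\ge2$. It kills $y_0$ and $\eta$, and it sends both $\Delta$ and $-\xi$ to $(z_1-z_2)^6$. So it does not kill $f/y_0^{2k}=\Delta^kf'$, and this element is not in $y_0A$. Hence $y_0^{-i}f\in A$ if and only if $i\le2k$. The least degree in $M_m$ is therefore $18m-2(3m-1)=12m+2$, as claimed.

For $0<i<m$, the part of $I^{(i)}I^{(m-i)}$ of weight $18m$ is $M_iM_{m-i}$, which begins in degree $12m+4$. Thus $\cR_s(I)$ needs a new generator in every $T$-degree.
\end{proof}

\section{Skew Waldschmidt constants, containments, and resurgence}\label{sec:asymptotic}

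In this section $I$ is an invariant ideal, $h=q-\beta+1$, and $v=v_\beta(I)$. We first make $\widehat w$ explicit. Choose $k\in\{\beta,\dots,q\}$ minimizing $g_w(k)/(k-\beta+1)$. Then
\begin{equation}\label{eq:hat}
g_{\widehat w}(t)=\begin{cases}\dfrac{(t-\beta+1)_+}{k-\beta+1}\,g_w(k)&\text{if }t\le k,\\[6pt] g_w(t)&\text{if }t\ge k.\end{cases}
\end{equation}
Indeed, the choice of $k$ makes the right side convex and at most $g_w$. Any other convex function below $g_w$ that vanishes at $\beta-1$ lies below this chord on $[\beta-1,k]$.

\begin{theorem}\label{thm:Waldschmidt}
For every $w\in\RR^q_{\ge0}$,
\[
\lim_{m\to\infty}\frac{v_w(I^{(m)})}m=\inf_{m\ge1}\frac{v_w(I^{(m)})}m=v_{\widehat w}(I).
\]
In particular $\widehat\alpha(I)=qv/h$. If \eqref{eq:PF} holds and $I$ is a sum of ideals $D_\sigma$, then
\[
\alpha(I^{(m)})=mv+(\beta-1)\lceil mv/h\rceil .
\]
\end{theorem}

\begin{proof}
The limit equals the infimum by subadditivity. Since $g_{\widehat w}\le g_w$, Theorem~\ref{thm:package}(i) gives $v_{\widehat w}\le v_w$ on $A$. Also $\widehat w$ is orthogonal to $L_\beta$. So Proposition~\ref{prop:symbolic} gives
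\[
v_w(I^{(m)})\ge v_{\widehat w}(I^{(m)})\ge m\,v_{\widehat w}(I).
\]

For the reverse inequality, use Lemma~\ref{lem:invariant}(ii) to choose $K_\sigma\in I$ with $v_{\widehat w}(K_\sigma)=v_{\widehat w}(I)$. Put $s=k-\beta+1$. Form a diagram $\theta$ by replacing each part $t\le k$ of $\sigma$ with $(t-\beta+1)_+$ parts equal to $k$, and each part $t>k$ with $s$ parts equal to $t$. By \eqref{eq:hat}, $v_w(K_\theta)=s\,v_{\widehat w}(I)$. For $j\ge\beta$, the function $t\mapsto(t-j+1)_+$ is convex and vanishes for $t\le\beta-1$, so $\gamma_j(\theta)\ge s\gamma_j(\sigma)$. Thus $\gamma(\theta)\in s\SP(I)$, and $K_\theta^e\in I^{(es)}$ for some $e\ge1$. The infimum is therefore at most $v_{\widehat w}(I)$. For $w=\mathbf e_1$ we may take $k=q$, which gives $\widehat w=(q/h)\mathbf e_\beta$ and $\widehat\alpha(I)=qv/h$.

The last formula follows by the repacking argument of \cite{BMMSS}. A diagram with $\gamma_\beta\ge mv$ has at least $\lceil mv/h\rceil$ parts of size at least $\beta$, which gives the lower bound. For equality, choose $D_\sigma\subseteq I$ with $\gamma_\beta(\sigma)=v$, and concatenate $m$ copies of $\sigma$. Among the rows of length at least $\beta$, move boxes from shorter rows to longer ones until at most one has length less than $q$. This preserves $\gamma_\beta$ and lowers no $\gamma_j$. Now delete the rows of length less than $\beta$. The resulting diagram $\theta$ has the required size, and $K_\theta\in I^{(m)}$ by \eqref{eq:symbolic-sum}.
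\end{proof}

The next proof extends the interpolation argument of \cite{BMMSS} from affine sequences to convex ones.

\begin{theorem}\label{thm:containment}
Let $m,r\ge1$ and $N\ge0$. If $\alpha(I^{(m)})\ge N+r\omega(I)$, then $I^{(m)}\subseteq\overline{\fm^NI^r}$. If moreover \eqref{eq:PF} holds and $I$ is a sum of ideals $D_\sigma$, then $I^{(m)}\subseteq\fm^NI^r$. Conversely, either containment implies $\alpha(I^{(m)})\ge N+r\alpha(I)$.
\end{theorem}

\begin{proof}
The converse follows by applying $v_1$. Assume that $\alpha(I^{(m)})\ge N+r\omega(I)$. Since $\alpha(I^{(m)})\le m\alpha(I)$, we have $r\le m$.

Let $x=\gamma(\lambda)$ be a minimal element of $E(I^{(m)})$, with $K_\lambda\in I^{(m)}$. For $t<\beta$ the minor $\delta_t$ is not in $\fp_\beta$, so it is a nonzerodivisor modulo $I^{(m)}$. By minimality, all parts of $\lambda$ are at least $\beta$. Hence $j\mapsto x_j$ is affine on $\{1,\dots,\beta\}$.

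By Proposition~\ref{prop:symbolic}, there is a convex combination $y$ of minimal elements of $E(I)$ with $x_j\ge my_j$ for $j\ge\beta$. Put $z=N\mathbf e_1+ry$, a point of $\NP(\fm^NI^r)$. By Lemma~\ref{lem:invariant}(ii), the sequence $j\mapsto z_j$ is convex, and
\[
z_1\le N+r\omega(I)\le x_1,\qquad z_j=ry_j\le x_j\quad\text{for }j\ge\max\{2,\beta\}.
\]
A convex function that lies below an affine one at $1$ and at $\beta$ lies below it in between. So $z\le x$. Thus $E(I^{(m)})\subseteq\NP(\fm^NI^r)$, and Proposition~\ref{prop:closure} gives the first containment.

Under the additional hypotheses, \eqref{eq:symbolic-sum} gives minimal elements $y^1,\dots,y^m$ of $E(I)$ with $x_j\ge y^1_j+\cdots+y^m_j$ for $j\ge\beta$. The same argument applies to $z=N\mathbf e_1+y^1+\cdots+y^r$, which lies in $E(\fm^NI^r)$. So $I^{(m)}\subseteq D(E(\fm^NI^r))=\fm^NI^r$ by Lemma~\ref{lem:sums}.
\end{proof}

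The passage from skew Waldschmidt constants to $\widehat\rho$ below follows \cite{DFMS}, and the rationality argument follows \cite{DD}. The bounds have the same form as those of \cite{GHV} for smooth subschemes of projective space.

\begin{theorem}\label{thm:resurgence}
The resurgence $\rho(I)$ is rational, and
\[
\frac{\alpha(I)}{\widehat\alpha(I)}\le\widehat\rho(I)=\max_{w\in W(I)}\frac{v_w(I)}{v_{\widehat w}(I)}\le\frac{\omega(I)}{\widehat\alpha(I)}.
\]
If \eqref{eq:PF} holds and $I$ is a sum of ideals $D_\sigma$, then also $\rho(I)\le\omega(I)/\widehat\alpha(I)$.
\end{theorem}

\begin{proof}
Let $w\ge0$ satisfy $v_w(I)>0$. In \eqref{eq:hat}, either $g_w(k)=0$ and $\widehat w=w$, or $\widehat w_\beta>0$. Since $I\subseteq\fp_\beta$, we get $v_{\widehat w}(I)>0$ in both cases. If $m/r<v_w(I)/v_{\widehat w}(I)$, then $v_w(I^{(mt)})<v_w(I^{rt})$ for large $t$, by Theorem~\ref{thm:Waldschmidt}. Hence
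\begin{equation}\label{eq:lower}
\widehat\rho(I)\ge v_w(I)/v_{\widehat w}(I).
\end{equation}
The case $w=\mathbf e_1$ is the first inequality of the theorem.

Let $\rho_0$ be the displayed maximum, which is rational. By Theorem~\ref{thm:Waldschmidt} and \eqref{eq:decomposition}, $m\ge\rho_0r$ implies $I^{(m)}\subseteq\overline{I^r}$. The normalization of $A[IT]$ is a finite module over it, so there is a $c$ with $\overline{I^{r+c}}\subseteq I^r$ for all $r$. Therefore
\begin{equation}\label{eq:gap}
I^{(m)}\not\subseteq I^r\quad\Longrightarrow\quad m<\rho_0(r+c).
\end{equation}
Together with \eqref{eq:lower}, this gives $\widehat\rho(I)=\rho_0$. For any $\rho'>\rho_0$, it also shows that only finitely many pairs $(m,r)$ satisfy $I^{(m)}\not\subseteq I^r$ and $m/r>\rho'$. So either $\rho(I)=\rho_0$, or the supremum defining $\rho(I)$ is attained. In both cases $\rho(I)$ is rational.

Finally, $m\widehat\alpha(I)\ge r\omega(I)$ implies $\alpha(I^{(m)})\ge r\omega(I)$, and so $I^{(m)}\subseteq\overline{I^r}$ by Theorem~\ref{thm:containment}. Thus \eqref{eq:gap} holds with $\omega(I)/\widehat\alpha(I)$ in place of $\rho_0$, which gives the upper bound. Under the additional hypotheses we get $I^{(m)}\subseteq I^r$, which bounds $\rho(I)$.
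\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is \eqref{eq:decomposition}. Part (ii) and the last assertion of (v) are Theorem~\ref{thm:Rees}. The remaining statements follow from Theorems~\ref{thm:Waldschmidt}, \ref{thm:containment}, and~\ref{thm:resurgence}, since $\alpha(I)=\omega(I)$ when $I$ is generated in one degree.
\end{proof}

For products in characteristic zero one has $\rho=\widehat\rho=\alpha/\widehat\alpha$ \cite{BMMSS}. Each of these equalities can fail for other invariant ideals.

\begin{example}\label{ex:degrees}
Let $q=4$ and $I=\fp_2^{(3)}=\fp_4+\fp_3\fp_2+\fp_2^3$. Then $\beta=2$ and $\alpha(I)=\widehat\alpha(I)=4$. For $w=(1,0,0,1)$, the values of $g_w$ at $1,\dots,4$ are $1,2,3,5$, and those of $g_{\widehat w}$ are $0,\frac32,3,5$. Thus $v_w(I)=5$ and $v_{\widehat w}(I)=\frac92$. By \eqref{eq:lower},
\[
\widehat\rho(I)\ge\tfrac{10}9>1=\alpha(I)/\widehat\alpha(I).
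\]
\end{example}

\begin{example}\label{ex:rho}
Let $A$ be the polynomial ring of a generic $5\times5$ matrix in characteristic zero. The $G$-module $M_\nu$ generated by $K_\lambda$, where $\nu=\lambda^\vee$, is the space of matrix coefficients of the Schur module $\mathbf S_\nu\kk^5$. So products of such modules are governed by tensor products. The ideal generated by $M_\nu$ is $\bigoplus_{\nu'\ge\nu}M_{\nu'}$ \cite[Theorem~4.1]{DEP}.

Let $I$ be generated by $M_\nu$ for $\nu=(3,3,3,1,1)$. It is the product of $\delta_5$ and the ideal generated by $M_{(2,2,2,0,0)}$, and the latter is $\fp_3$-primary \cite[Section~5]{DEP}. So $\beta=3$, $v=5$, and $\alpha(I)=11$. Theorem~\ref{thm:main} gives $\widehat\alpha(I)=25/3$ and $\widehat\rho(I)=33/25$.

We have $\mathbf S_\nu=\mathbf S_{(2,2)}^*\otimes\det^3$. Since $\mathbf S_{(4,4,4)}$ occurs in $\mathbf S_{(2,2)}^{\otimes3}$, the module $\mathbf S_{(9,9,5,5,5)}$ occurs in $\mathbf S_\nu^{\otimes3}$. So $\delta_2^4\delta_5^5\in I^3$, and $\delta_5^5\in I^{(3)}$. On the other hand, the constituents of $\mathbf S_{(2,2)}^{\otimes2}$ have at most four rows. Hence every constituent $\mathbf S_{\nu'}$ of $\mathbf S_\nu^{\otimes2}$ has $\nu'_1=6$, and $\delta_5^5\notin I^2$. Therefore
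\[
\rho(I)\ge\tfrac32>\widehat\rho(I).
\]
Since $\alpha(I^{(3)})=25\ge2\alpha(I)$, this also shows that the integral closure in Theorem~\ref{thm:main}(iv) is necessary.
\end{example}

\end{document}
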